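\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\oM}{\overline{M}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cs}{{\mathrm{cs}}}
\newcommand{\gp}{{\mathrm{gp}}}
\newcommand{\sat}{{\mathrm{sat}}}
\newcommand{\nor}{{\mathrm{nor}}}
\newcommand{\nt}{{\mathrm{nt}}}

\begin{document}
\title{A short proof of destackification of toroidal orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

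\begin{abstract}
We give a short proof of the theorem of Abramovich, Temkin and W{\l}odarczyk that a simple toroidal orbifold is destackified by one functorial blowing up. The center is given by a closed formula which does not involve the logarithmic structure, and its functoriality follows from Nakayama's lemma. The logarithmic structure of the blowing up has an explicit chart in which the morphism to the coarse space is visibly Kummer. No torification theorem is used. We also show that the original functoriality statement needs two adjustments, whatever the construction.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We reprove the destackification theorem of \cite{ATW}, using only the local structure of Deligne--Mumford stacks and Kato's basic results on logarithmic regularity.

A \emph{toroidal orbifold} is a logarithmically regular DM stack $X$ with finite diagonalizable inertia. It is \emph{simple} if the stabilizers act trivially on the monoids $\oM_x$. We write $X_\cs$ for its coarse space. No base field and no excellence are assumed.

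\begin{theoremintro}[See Theorem \ref{mainth}]
To each simple toroidal orbifold $X$ one can associate a nowhere zero ideal $J_X$ on $X_\cs$ such that the normalized blowings up $X'\to X$ along $I_X=J_X\cO_X$ and $X_0\to X_\cs$ along $J_X$ have the following properties.

(i) $X'\to X$ is a blowing up of toroidal stacks, $X_0=(X')_\cs$ is toroidal, and $X'\to X_0$ is Kummer logarithmically \'etale.

(ii) Both are also ordinary blowings up, along the integral closures $\tI_X$ and $\tJ_X$ of explicit powers of $I_X$ and $J_X$.

(iii) Let $f\colon Y\to X$ be any surjective inert morphism of simple toroidal orbifolds such that $I_X\cO_Y$ is nowhere zero. Then $I_Y=I_X\cO_Y$ and $J_Y=J_X\cO_{Y_\cs}$, and $Y'$ and $Y_0$ are the normalized pullbacks of $X'$ and $X_0$.

(iv) The condition on $I_X\cO_Y$ is automatic in the following two cases. If $f$ is logarithmically smooth, then $Y'=X'\times_XY$ in the fs category. If $f$ is strict, and is either flat or the base change of $f_\cs$, then $Y'$ and $Y_0$ are the ordinary fiber products, and $\tI_X,\tJ_X$ pull back to $\tI_Y,\tJ_Y$.
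\end{theoremintro}

This is \cite[Theorem 1]{ATW} with its functoriality clause made precise; we refer throughout to the 2017 version of that paper. The clause concerns surjective inert morphisms which are strict or logarithmically smooth. Read literally it fails in two ways, for every choice of nonzero centers, see Appendix~\ref{app}. First, a strict morphism needs an extra hypothesis if ordinary fiber products are to be used. Ours is the strong equivariance assumed in the torification results on which \cite{ATW} relies. Second, for logarithmically smooth morphisms the pullbacks must be normalized. On the other hand, (iii) covers morphisms which are neither strict nor logarithmically smooth. Note also that $X_0$ is an algebraic space in general, and a scheme when $X_\cs$ is one. The variant for non-simple orbifolds is Corollary~\ref{nonsimple}.

The proof in \cite{ATW} descends the torification functor of Abramovich and Temkin \cite{AT17} to stacks. That functor is built from local combinatorial data, which record the characters of the stabilizers on the cotangent spaces of the strata. Its study uses an equivariant formal structure theorem, a theory of toroidal actions and their quotients, criteria for removing a component from a toroidal divisor, and Luna's fundamental lemma \cite{AT18}. The other methods we know, those of Gabber \cite{IT} and, for smooth stacks, of Bergh \cite{Bergh} and Bergh--Rydh \cite{BR}, proceed by sequences of modifications.

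Our argument is as follows. Locally $X=[\Spec(A)/G]$, where $A=\bigoplus A_\chi$ is graded by characters and has a homogeneous chart $P\to A$. We blow up all the nonzero ideals $A_\chi A$. From $P$ and symbols for the generators of these ideals we form a monoid $P^\flat$, with no choice of coordinates. It defines a logarithmic structure on the blowing up for which the quotient by $G$ is Kummer by construction. Logarithmic regularity then comes from the identity
\[
(P\oplus\NN^n)^\flat=P^\flat\oplus\NN^n .
\]
Indeed, once coordinates are added to $P$ the blowing up is monomial, so the left hand side is a logarithmically regular chart after saturation, and a free summand of such a chart can always be dropped.

Several ingredients are borrowed. The ideals $A_\chi A$ are the torific ideals of Abramovich--de Jong \cite{AdJ}. The device of adding eigencoordinates to the boundary and splitting them off after blowing up is also theirs, and was developed in \cite{AKMW} and \cite{AT17}. For a linear action, using all characters at once gives Nakamura's $G$-Hilbert scheme \cite{Nak}, and the monoid $Q'$ in \S\ref{step2} is modeled on his charts; see \cite{Kai} for a recent account, which contains a form of identity \eqref{cocycle}. For $P=0$, the degree zero part of $P^\flat$ is the monoid $K_+$ used by Tonini \cite{Ton} to study abelian covers. As in \cite{AT17}, we pass to ordinary blowings up through integral closures of powers, and to non-simple actions through barycentric subdivision. What is new here, to our knowledge, is the chart $P^\flat$ and the resulting proof of (i), together with the functoriality in (iii).

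\section{Toroidal schemes and graded monoids}

\subsection{Toroidal schemes}

\subsubsection{Conventions}
Schemes and stacks are noetherian and logarithmic structures are \'etale. Points are geometric points, and local rings $\cO_x$ are strictly henselian. A \emph{toric monoid} is an fs monoid whose group is torsion free. Given a homomorphism $Q\to(A,\cdot)$ to a ring and a monoid $Q'\supseteq Q$, we abbreviate $A\otimes_{\ZZ[Q]}\ZZ[Q']$ to $A\otimes_QQ'$. We use the same letter for an element of $Q$ and for its image in $A$.

\emph{Toroidal} means fs and logarithmically regular. We call $Q\to A$ a \emph{toroidal chart} if $Q$ is toric and the associated logarithmic scheme $\Spec(A)$ is toroidal.

\subsubsection{References}
For a point $x$ of an fs logarithmic scheme, let $M_x^+$ be the set of non-units of $M_x$, and let $\Omega_x=\fm_x/(\fm_x^2+M_x^+\cO_x)$ be the cotangent space of the stratum. We use the following facts from \cite{Kato}; see \cite{Niziol} for the \'etale setting.

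(K1) One always has $\dim\cO_x\le\dim(\cO_x/M_x^+\cO_x)+\rk\oM_x$ \cite[2.3]{Kato}. Logarithmic regularity at $x$ means that equality holds and $\cO_x/M_x^+\cO_x$ is regular, so it is equivalent to
\begin{equation}\label{crit}
\dim\Omega_x+\rk\oM_x\le\dim\cO_x .
\end{equation}

(K2) Logarithmic regularity passes to generizations \cite[7.1]{Kato}.

(K3) A toroidal scheme is normal, its triviality locus $j\colon U\hookrightarrow X$ is dense, and $M_X=\cO_X\cap j_*\cO_U^\times$ \cite[4.1, 11.6]{Kato}. So we may denote it by $(X,U)$.

(K4) An fs logarithmic scheme which is logarithmically smooth over a toroidal one is toroidal \cite[8.2]{Kato}. If $Q\subseteq Q'$ are toric and the order of the torsion of $Q'^\gp/Q^\gp$ is invertible in $A$, then $A\to A\otimes_QQ'$ is logarithmically smooth. It is logarithmically \'etale if this group is also finite \cite[3.5]{Kato-log}.

\begin{lemma}\label{chartlem}
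(i) If $R\oplus\NN^n\to A$ is a toroidal chart, then so is $R\to A$.

(ii) Let $R_0\subseteq R$ be toric monoids with $lR\subseteq R_0$, and let $R_0\to A$ be a homomorphism to a ring in which $l$ is invertible. If $R\to A\otimes_{R_0}R$ is a toroidal chart, then so is $R_0\to A$.

(iii) Let $Q\to A$ be a toroidal chart and $Q'\supseteq Q$ a fine monoid with $Q'^\gp/Q^\gp$ free. Let $A[Q']$ be the image of $A\otimes_QQ'$ in $A\otimes_QQ'^\gp$, and set $A'=A\otimes_QQ'^\sat$. Then $Q'^\sat\to A'$ is a toroidal chart, $A'=A[Q']\otimes_{Q'}Q'^\sat$, and $A'$ is the normalization of $A[Q']$.
\end{lemma}
\begin{proof}
(i) Suppose that exactly $s$ generators of $\NN^n$ vanish at $x$. Dropping $\NN^n$ lowers $\rk\oM_x$ by $s$ and raises $\dim\Omega_x$ by at most $s$, so \eqref{crit} persists.

(ii) The morphism $\Spec(A\otimes_{R_0}R)\to\Spec(A)$ is finite and surjective. Let $y$ lie over $x$, let $F\subseteq R$ be the face of elements invertible at $y$, and set $F_0=F\cap R_0$. The morphism between the strata through $y$ and $x$ is a base change of $\ZZ[F_0^\gp]\to\ZZ[F^\gp]$, and it is \'etale because $l$ kills $F^\gp/F_0^\gp$. So the left hand side of \eqref{crit} is the same at $x$ and $y$, while $\dim\cO_y\le\dim\cO_x$.

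(iii) The chart is toroidal by (K4). By (K3), $A'$ is normal and embeds in its localization $A\otimes_QQ'^\gp$. This embedding factors through the surjection $A'\to A[Q']\otimes_{Q'}Q'^\sat$, which is therefore bijective. Finally, $A'$ is finite and birational over $A[Q']$.
\end{proof}

\subsection{Graded monoids}

\subsubsection{The monoid $P^\flat$}
Let $L$ be a finite abelian group. A \emph{grading} of a monoid $P$ is a homomorphism $\deg\colon P\to L$, and we denote its fibers by $P_\chi$. Let $E$ be the free commutative monoid on symbols $e_\chi$ of degree $\chi$, for $0\ne\chi\in L$, and set $e_0=0$. For a graded toric monoid $P$ and $q\in P\oplus E$ put
\[
[q]=q-e_{\deg q}\in(P\oplus E)^\gp .
\]
We define $P^\flat\subseteq(P\oplus E)^\gp$ to be the graded submonoid generated by $E$ and all the elements $[q]$. It contains $P\oplus E$.

\begin{lemma}\label{flatlem}
(i) The monoid $P^\flat$ is fine, and $P^\flat_\chi=e_\chi+P^\flat_0$ for all $\chi\in L$.

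(ii) For any grading of $\NN^n$, with basis $t_1,\dots,t_n$, one has
\[
(P\oplus\NN^n)^\flat=P^\flat\oplus\NN\cdot[t_1]\oplus\dots\oplus\NN\cdot[t_n].
\]
\end{lemma}
\begin{proof}
The identity
\begin{equation}\label{cocycle}
[q+q']=[q]+[q']+[e_{\deg q}+e_{\deg q'}]
\end{equation}
shows that $P^\flat$ is generated by the $e_\chi$, the $[e_\chi+e_\psi]$, and the $[p]$ with $p$ in a generating set of $P$. Thus $P^\flat$ is fine. This also gives (ii), as the $[t_i]$ are linearly independent modulo $(P\oplus E)^\gp$. Finally, $P^\flat=E+P^\flat_0$, and any $e\in E_\chi$ equals $e_\chi+[e]$.
\end{proof}

\section{Toroidal orbifolds}
In this section $X$ is a simple toroidal orbifold. Its stabilizers $G_x$ are \'etale and diagonalizable, so they are abelian of order invertible at $x$.

\subsection{Local structure}

\subsubsection{Local presentations}
A \emph{local presentation} of $X$ consists of:
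\begin{itemize}
\item a connected scheme $Z=\Spec(A_0)$ \'etale over $X_\cs$;
\item an isomorphism $X\times_{X_\cs}Z=[\Spec(A)/G]$, where $G$ is a finite abelian group and $A_0=A^G$ is a $\ZZ[1/|G|,\zeta_{|G|}]$-algebra, so that $A=\bigoplus_{\chi\in G^\vee}A_\chi$;
\item a $G^\vee$-graded toric monoid $P$ and a degree preserving chart $P\to A$ of the logarithmic structure.
\end{itemize}
It is \emph{centered} at a point $x$ of $\Spec(A)$ if $G=G_x$ and $P=\oM_x$.

Any $A_0$-submodule $K\subseteq A_\chi$ equals $(KA)_\chi$, so $A_0$ is noetherian and $A$ is finite over it. Since $A$ is normal and $G$ permutes its components transitively, nonzero homogeneous elements are not zero divisors. Hence
\[
L=\{\chi\in G^\vee\mid A_\chi\ne0\}
\]
is a subgroup, and $P$ is $L$-graded.

\begin{lemma}\label{preslem}
Each point $x$ of $X$ is the center of a local presentation.
\end{lemma}
\begin{proof}
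The first two data exist with $G=G_x$ by the local structure theorem for DM stacks with finite inertia; see \cite{KM}, \cite[Theorem 6.12]{Rydh}, and \cite[Lemma 2.2.3]{AV} with its proof. Let $m\in M_x^\gp$. By simplicity, $gm=u_gm$ with $u_g\in\cO_x^\times$. As $G$ acts trivially on the residue field, the residues of the $u_g$ form a character $\chi$. Then $\sum_g\chi(g)^{-1}gm$ is an eigenvector and a unit multiple of $m$. Applying this to lifts of a basis of $\oM_x^\gp$, we obtain a section $\oM_x\to M_x$ consisting of eigenvectors. It extends to a chart on an \'etale neighborhood of $x$ \cite[2.10]{Kato-log}. Since $x$ is fixed by $G$, the neighborhoods pulled back from $Z$ are cofinal, and we refine $Z$ accordingly.
\end{proof}

\subsubsection{Local rings}\label{locsec}
Fix a local presentation and any point $x$ of $\Spec(A)$, with stabilizer $H\subseteq G$. The ring $D=\cO_{X,x}$ is graded by $H^\vee$ and finite over $D_0=\cO_{X_\cs,x}$. Its maximal ideal contains $D_\psi$ for all $\psi\neq0$. The ring $A\otimes_{A_0}D_0$ is the product of the local rings along the orbit of $x$, so as a representation of $G$ it is induced from $D$. Therefore the projection to $D$ gives isomorphisms
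\begin{equation}\label{induced}
A_\chi\otimes_{A_0}D_0\ \xrightarrow{\ \sim\ }\ D_{\chi|H}\qquad(\chi\in G^\vee).
\end{equation}
In particular, $\chi\in L$ if and only if $D_{\chi|H}\ne0$.

\subsection{Generators of the eigenspaces}
We keep the notation of \S\ref{locsec}.

\begin{lemma}\label{genlem}
Let $S\subseteq D$ be a multiplicative monoid of homogeneous elements. Assume that the ideal $\fn$ generated by $S\cap\fm_x$ contains $D_\psi$ for all $\psi\ne0$. Then every $D_\psi$ is generated by $S\cap D_\psi$ as a $D_0$-module.
\end{lemma}
\begin{proof}
We have $D=D_0+\fn$, hence $\fn^k\subseteq D_0S+\fn^{k+1}$, and so $D=D_0S+\fn^k$ for all $k$. If $k$ is large then $\fn^k\subseteq\fm_{D_0}D$. Thus $D=D_0S$ by Nakayama's lemma.
\end{proof}

\subsubsection{Coordinates}\label{coordsec}
Let $\Omega_x^\nt$ be the sum of the non-trivial eigenspaces of $H$ in $\Omega_x$. Choose homogeneous $t_1,\dots,t_r\in D$ lifting a basis of $\Omega_x^\nt$, and assign to each $t_i$ a degree in $L$ extending its character. For each nonzero $\chi\in G^\vee$ trivial on $H$ add one more symbol $t_i$, of degree $\chi$, and map it to $1\in D$. We obtain an $L$-graded monoid and a homomorphism
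\[
Q=P\oplus\NN^n\longrightarrow D .
\]
If the presentation is centered at $x$ then $n=r$.

\begin{lemma}\label{coordlem}
This is a toroidal chart, and $D_0A_\chi=D_{\chi|H}=D_0Q_\chi$ for all $\chi\in L$.
\end{lemma}
\begin{proof}
Passing from $P$ to $Q$ raises $\rk\oM_x$ by $r$ and lowers $\dim\Omega_x$ by $r$, so the chart is toroidal by \eqref{crit} and (K2). Let $\fn=M_x^+D+(t_1,\dots,t_r)$. The group $H$ acts trivially on the residue field and on the cotangent space of $D/\fn$, hence on its associated graded ring. By Krull's intersection theorem, $(D/\fn)_\psi=0$ for $\psi\ne0$. So Lemma~\ref{genlem} shows that $D_{\chi|H}$ is generated by the $q\in Q$ with $(\deg q)|_H=\chi|_H$. The extra symbols allow us to change the degree of such a $q$ to $\chi$ without changing its image. The remaining equality is \eqref{induced}.
\end{proof}

\section{Destackification}

\subsection{The main result}

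\subsubsection{Terminology}
A morphism $Y\to X$ is \emph{inert} if the inertia stack of $Y$ is the pullback of that of $X$. An ideal $I$ is \emph{nowhere zero} if all its stalks are nonzero, and $I^\nor$ denotes its integral closure. Let $X'\to X$ be the normalized blowing up along $I$, and let $Y\to X$ be a morphism with $Y$ normal and $I\cO_Y$ nowhere zero. The \emph{normalized pullback} of $X'$ is the normalization of the closure of $Y\smallsetminus V(I\cO_Y)$ in $X'\times_XY$. It is the normalized blowing up of $Y$ along $I\cO_Y$.

\subsubsection{The ideals}
Let $X$ be a simple toroidal orbifold and let $N=N_X$ be the least common multiple of the orders of its stabilizers. On a local presentation centered at some point, set
\[
J=\prod_{\chi\in L}(A_\chi A_{-\chi})^{N/|G|}\subseteq A_0 .
\]
Let $x$ be any point of $\Spec(A)$. Each character of $H=G_x$ has $|G|/|H|$ extensions to $G$, so \eqref{induced} gives
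\begin{equation}\label{stalk}
JD_0=\prod_{\psi\in H^\vee,\ D_\psi\ne0}(D_\psi D_{-\psi})^{N/|H|}.
\end{equation}
This does not depend on the presentation. Hence the ideals $J$ descend to a nowhere zero coherent ideal $J_X$ on $X_\cs$. We put $I_X=J_X\cO_X$ and
\[
d=d_X=1+\max_x\,(\rk\oM_x+\dim\Omega_x^\nt),\qquad \tI_X=(I_X^d)^\nor,\qquad\tJ_X=(J_X^d)^\nor .
\]
The maximum exists: on a local presentation $\rk\oM_x\le\rk P$, and $\dim\Omega_x^\nt$ is at most the number of generators of the $A_0$-module $A$.

\begin{theorem}\label{mainth}
Let $(X,U)$ be a simple toroidal orbifold. Let $X'\to X$ and $X_0\to X_\cs$ be the normalized blowings up along $I_X$ and $J_X$, and let $U'\subseteq X'$ be the preimage of $U\smallsetminus V(I_X)$.

(i) $(X',U')$ is a simple toroidal orbifold with coarse space $X_0$, the pair $(X_0,U'_\cs)$ is toroidal, and $X'\to X_0$ is Kummer logarithmically \'etale.

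(ii) $X'$ and $X_0$ are the ordinary blowings up along $\tI_X$ and $\tJ_X$.

\noindent Let, in addition, $f\colon Y\to X$ be a surjective inert morphism of simple toroidal orbifolds.

(iii) If $I_X\cO_Y$ is nowhere zero, then $I_Y=I_X\cO_Y$ and $J_Y=J_X\cO_{Y_\cs}$. Hence $Y'$ and $Y_0$ are the normalized pullbacks of $X'$ and $X_0$.

(iv) (a) If $f$ is logarithmically smooth, then (iii) applies and $Y'=X'\times_XY$ in the fs category.

(b) If $f$ is strict, and either $f$ is flat or $Y=X\times_{X_\cs}Y_\cs$, then (iii) applies, $\tI_Y=\tI_X\cO_Y$ and $\tJ_Y=\tJ_X\cO_{Y_\cs}$, and $Y'=X'\times_XY$ and $Y_0=X_0\times_{X_\cs}Y_\cs$ as ordinary fiber products.
\end{theorem}

\subsection{The proof}
Steps 1 and 2 prove (i), and each later step proves one further assertion. By (K3), assertion (i) is \'etale local on $X_\cs$. So in the first two steps we fix one of the local presentations of Lemma~\ref{preslem} and write $I=JA$.

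\subsubsection{Step 1: the charts}
The ideal $I$ is a product of positive powers of the ideals $A_\chi A$, $\chi\in L$. Its blowing up is therefore covered by the spectra of the graded rings
\[
B=A[A_\chi/a_\chi:\chi\in L],\qquad\text{where } 0\ne a_\chi\in A_\chi\text{ and }a_0=1 .
\]
Since $(I^k)^G=J^k$, the spectra of the rings $B_0$ cover the blowing up of $Z$ along $J$. The fractions in $A_\chi/a_\chi$ have degree zero, so $B_\chi=A_\chi B_0=a_\chi B_0$.

Sending $e_\chi$ to $a_\chi$ extends $P\to A$ to a degree preserving homomorphism $P^\flat\to B$. The $a_\chi$ form a basis of $B$ over $B_0$. By Lemma~\ref{flatlem}(i), the $e_\chi$ form a basis of $\ZZ[P^\flat]$ over $\ZZ[P^\flat_0]$. Thus $B=B_0\otimes_{P^\flat_0}P^\flat$. Set
\[
R=(P^\flat)^\sat,\qquad C=B\otimes_{P^\flat}R=B_0\otimes_{P^\flat_0}R .
\]
The degree zero part of $C$ is $C_0=B_0\otimes_{P^\flat_0}R_0$, and hence
\begin{equation}\label{kummer}
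C=C_0\otimes_{R_0}R,\qquad |G|\cdot R\subseteq R_0 .
\end{equation}
So $\Spec(C)\to\Spec(C_0)$ is Kummer logarithmically \'etale for the charts $R$ and $R_0$.

\subsubsection{Step 2: logarithmic regularity}\label{step2}
We claim that $R\to C$ is a toroidal chart. It suffices to prove this for $R\to B_v\otimes_BC$, where $B_v$ is the local ring of $\Spec(B)$ at a point $v$. Let $x$ be the image of $v$ in $\Spec(A)$, and take $Q=P\oplus\NN^n\to D$ as in \S\ref{coordsec}.

By Lemma~\ref{coordlem}, $Q_\chi$ generates the principal ideal $a_\chi B_v$. As $B_v$ is local, some $m_\chi\in Q_\chi$ is a unit multiple of $a_\chi$ in $B_v$; for $m_0$ we take the neutral element. Let $\rho\colon(Q\oplus E)^\gp\to Q^\gp$ be the retraction with $\rho(e_\chi)=m_\chi$. The fine monoid $Q'=\rho(Q^\flat)$ is generated by $Q$ and the sets $Q_\chi-m_\chi$. Thus $D[Q']$ is the chart of the blowing up of $\Spec(D)$ along $ID$ on which each $m_\chi$ generates the pullback of $A_\chi D$, and $B_v$ is one of its local rings. By Lemma~\ref{chartlem}(iii), the logarithmic scheme defined by $Q'\to B_v$ has toroidal saturation.

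We now change this chart twice, without changing the logarithmic structure. First, compose it with $\rho\colon Q^\flat\to Q'$. The kernel of $\rho$ on groups is generated by the elements $[m_\chi]=m_\chi-e_\chi$, which lie in $Q^\flat$. So $Q'$ is the quotient of $Q^\flat$ by a submonoid mapping to $1\in B_v$, and the two monoids define the same logarithmic structure. Second, send $e_\chi$ to $a_\chi$ instead of $m_\chi$. This multiplies the chart by a homomorphism $Q^\flat\to B_v^\times$.

The resulting chart $Q^\flat\to B_v$ extends the homomorphism $P^\flat\to B$ of Step 1, and $Q^\flat=P^\flat\oplus\NN^n$ by Lemma~\ref{flatlem}(ii). Its saturation $R\oplus\NN^n\to B_v\otimes_BC$ is thus a toroidal chart. The claim follows from Lemma~\ref{chartlem}(i).

By \eqref{kummer} and Lemma~\ref{chartlem}(ii), $R_0\to C_0$ is a toroidal chart too. The triviality locus of $\Spec(C)$ is the locus where $P$ and the $a_\chi$ are invertible, that is, the preimage of $U\smallsetminus V(I)$. It is dense by (K3), and it maps isomorphically onto a dense open subset of $\Spec(B)$. Being normal and finite over $B$, the ring $C$ is therefore the normalization of $B$, and $C_0=C^G$ is the normalization of $B_0$. So the stacks $[\Spec(C)/G]$ cover $X'$ over $Z$, and their coarse spaces $\Spec(C_0)$ cover $X_0$. Finally, $X'$ has finite diagonalizable inertia because it is representable and separated over $X$, and it is simple because the charts $R\to C$ are homogeneous. This proves (i).

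\subsubsection{Step 3: ordinary blowings up}
Integral closure commutes with strict henselization, so we can compute it at a point $x$. Take $Q\to D$ as in \S\ref{coordsec} for a presentation centered at $x$, so that $\rk Q<d$. Write $I\subseteq D$ and $J\subseteq D_0$ for the stalks. By Lemma~\ref{coordlem}, $J$ is generated by finitely many elements $q_j\in Q_0$. Let $\Gamma\subseteq Q\oplus\NN$ be generated by $Q$ and the $(q_j,1)$. Then $D[\Gamma]$ is the Rees algebra of $I$, and Lemma~\ref{chartlem}(iii) computes its normalization:
\begin{equation}\label{rees}
\bigoplus_{k\ge0}(I^k)^\nor=D\otimes_Q\Gamma^\sat .
\end{equation}
The invariant part of this algebra is $\bigoplus(J^k)^\nor$.

By Carath\'eodory's theorem, any $(q,k)\in\Gamma^\sat$ is a non-negative rational combination of at most $d$ of the generators of $\Gamma$. If $k\ge d$, then some $(q_j,1)$ has coefficient at least $1$, and so $(q,k)-(q_j,1)\in\Gamma^\sat$. Thus $(I^k)^\nor=J\cdot(I^{k-1})^\nor$ for $k\ge d$, and taking invariants gives $(J^k)^\nor=J\cdot(J^{k-1})^\nor$. It follows that $(I^{dk})^\nor=\tI^k$ and $(J^{dk})^\nor=\tJ^k$ for all $k$. So the Rees algebras of $\tI_X$ and $\tJ_X$ are Veronese subalgebras of the normalized Rees algebras of $I_X$ and $J_X$. This proves (ii).

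\subsubsection{Step 4: inert morphisms}
Let $y$ be a point of $Y$ over $x$, and set $H=G_y=G_x$. Then $f$ induces a graded local homomorphism $D=\cO_{X,x}\to D'=\cO_{Y,y}$. The pullback of the inertia of $X$ to $\Spec(D)$ is the disjoint union of the fixed subschemes of the elements of $H$, and likewise for $Y$. Since $f$ is inert, the fixed subscheme of $H$ in $\Spec(D')$ is the preimage of the one in $\Spec(D)$. These subschemes are cut out by the homogeneous elements of nonzero degree. So Lemma~\ref{genlem} applies to $D'$, with $S$ the image of the set of homogeneous elements of $D$, and gives
\begin{equation}\label{inerteq}
D'_\psi=D'_0D_\psi\qquad(\psi\in H^\vee).
\end{equation}
If $I_XD'\ne0$, then no nonzero $D_\psi$ maps to zero, so $D'_\psi\ne0$ if and only if $D_\psi\ne0$. Also, $N_Y=N_X$ by surjectivity. Now (iii) follows from \eqref{stalk} and \eqref{inerteq}.

\subsubsection{Step 5: fiber products}
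(a) The morphism $f$ is smooth on the dense triviality locus $U_Y$, so $I_X\cO_Y$ is nowhere zero. The fs product $W$ of $X'$ and $Y$ over $X$ is logarithmically smooth over $X'$, hence toroidal by (K4). Its triviality locus is $U'\times_UU_Y=U_Y\smallsetminus V(I_Y)$. By (K3), $W$ is normal and this locus is dense. As $W$ is finite over the ordinary fiber product, it is the normalized pullback $Y'$. The logarithmic structures agree because the triviality loci do.

(b) We keep the notation of Step 4 and first check that $D'=D\otimes_{D_0}D'_0$. This is clear if $Y=X\times_{X_\cs}Y_\cs$, so assume that $f$ is flat. By \eqref{inerteq}, the local ring $D\otimes_{D_0}D'_0$ surjects onto $D'$, and the kernel $K$ has $K_0=0$. Let $\fn\subset D$ be generated by the $D_\psi$ with $\psi\ne0$. By flatness, $K/\fn K$ embeds in $(D/\fn)\otimes_{D_0}D'_0$, which lies in degree zero. Thus $K=\fn K$, and $K=0$ by Nakayama's lemma.

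Take $Q\to D$ as in Step 3. The space $\Omega_x^\nt$ is the cotangent space of $D/(\fm_{D_0}D+M_x^+D)$. By strictness and the previous paragraph, the corresponding ring at $y$ is obtained from this one by extending the residue field. So $t_1,\dots,t_r$ also lift a basis of $\Omega_y^\nt$. Hence $d_Y=d_X$, and $Q\to D'$ is a toroidal chart by Lemma~\ref{coordlem}. In particular the $q_j$ are nonzero in $D'$, so (iii) applies. Formula \eqref{rees} now holds for $D$ and $D'$ with the same monoid $\Gamma$. Therefore the normalized Rees algebra of $I_Y$ is the pullback of that of $I_X$. Taking invariants gives the same for $J_Y$ and $J_X$. Passing to degree $d$ and to $\operatorname{Proj}$ yields the four equalities.\qed

\subsection{Non-simple orbifolds}
The second destackification theorem of \cite{ATW} follows by the usual reduction.

\begin{corollary}\label{nonsimple}
Every toroidal orbifold $X$ admits a sequence of blowings up of toroidal stacks $X_n\to\dots\to X$ such that $(X_n)_\cs$ is toroidal and $X_n\to(X_n)_\cs$ is Kummer logarithmically \'etale. The sequence is compatible with surjective strict morphisms $Y\to X$ of toroidal orbifolds such that $Y=X\times_{X_\cs}Y_\cs$.
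\end{corollary}
\begin{proof}
Consider the cones dual to the monoids $\oM_x$. The barycenter of a cone is the sum of the primitive generators of its rays. For $k$ decreasing from $\max\rk\oM_x$ to $2$, perform the star subdivision at the barycenters of the $k$-dimensional faces of these cones. At each stage a cone contains at most one new barycenter $b$. Take the monomial ideal $\{p\mid b(p)\ge c\}$ on such a cone, and the unit ideal on the others. For sufficiently divisible $c$, the toric blowings up of these ideals are the star subdivisions \cite[Chapter I, \S2]{KKMS}. We use the least $c$ with this property. The recipe respects faces and automorphisms, so it defines a sequence of blowings up $X^b\to X$. By Lemma~\ref{chartlem}(iii) they are locally pulled back from the toric ones, hence are toroidal and compatible with surjective strict morphisms.

The rays of a cone of the final subdivision pass through barycenters of faces of distinct dimensions. So the stabilizer of a point of $X^b$ fixes each ray of its cone, and $X^b$ is simple. Moreover, $Y^b=X^b\times_{X_\cs}Y_\cs$. Taking degree zero parts commutes with base change, so $Y^b\to X^b$ is the base change of its coarse morphism. It remains to apply Theorem~\ref{mainth}(i), (ii) and (iv)(b) to $X^b$.
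\end{proof}

\appendix
\section{Limits of functoriality}\label{app}
We show that the qualifications in Theorem~\ref{mainth}(iv) are not caused by our choice of centers. We work over $\CC$. In each example $I_X$ is an arbitrary nonzero ideal, invariant under the automorphisms of $X$, whose ordinary or normalized blowing up $X'$ satisfies Theorem~\ref{mainth}(i) with $X_0=(X')_\cs$. The group $\mu_2$ acts by changing the signs of all coordinates of $X$.

\subsection{Strict morphisms}
Let $X=[\mathbb A^2/\mu_2]$ with the trivial logarithmic structure. Since $X_\cs$ is singular, $I_X$ is not the unit ideal. By $\mathrm{GL}_2$-invariance $V(I_X)$ is supported at the origin, so the fiber of $X'$ over the origin is a curve. Let $T=[\ell/\mu_2]$ for a line $\ell$ through the origin. Then $Y=X\sqcup T\to X$ is surjective, strict and inert. But $X'\times_XT\to T$ has a one-dimensional fiber, so $X'\times_XY$ is not a blowing up of $Y$.

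\subsection{Logarithmically smooth morphisms}
Let $X$ be the quotient stack of $\Spec\CC[x_1,\dots,x_4,t]$ by $\mu_2$, with toroidal divisor $V(m)$, where $m=x_1x_2x_3x_4$. Let $\Sigma$ be the locus where at least two of the $x_i$ vanish. Under the automorphisms $x_i\mapsto\alpha_ix_i$, $t\mapsto t+\sum\beta_ix_i$, the locus $m\ne0$ is one orbit, and all orbits outside $\Sigma$ have codimension at most one. So $I_X$ vanishes only on $V(m)$ and is invertible outside $\Sigma$.

If $I_X$ were invertible everywhere, then $X'=X$ as a toroidal stack. This is impossible, because $X_\cs$ is not toroidal at the origin: $x_1t$ is a nonzero nilpotent modulo the monomials $x_ix_j$. Hence $X'$ contains a prime divisor $F$ lying over $\Sigma$, and $m$ vanishes to order at least two along $F$. The same is true along the image of $F$ in $X_0$. Indeed, if $F$ lies over the origin then both invariants $x_1x_2$ and $x_3x_4$ vanish on it, and otherwise $X'\to X_0$ is an isomorphism at its generic point.

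Let $Y\to X$ be obtained by adjoining an invariant $z$ with $z^2=m$. This morphism is surjective and Kummer logarithmically \'etale. It is inert, being the base change of a finite flat cover of $X_\cs$. By the previous paragraph, neither of the ordinary fiber products $X'\times_XY$ and $X_0\times_{X_\cs}Y_\cs$ is normal, so neither is toroidal. By flatness, if $X'$ is the ordinary blowing up along $I_X$, then the ordinary blowing up along $I_X\cO_Y$ is not toroidal either.

\end{document}
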